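\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,mathabx}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}{\widetilde}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Contact elements, basic slices, and Floer excisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the excision map in monopole Floer homology preserves contact elements when a closed contact $3$-manifold is cut and re-glued along two pre-Lagrangian tori, or along two surfaces of any genus that lie in contactomorphic basic slices. Li proved this for particular tori in closures, of large genus, of two disjoint sutured manifolds. As applications, we confirm his conjecture for connected sutured manifolds, and we show that the contact element of Baldwin and Sivek does not depend on the genus of the closure. We also show that excision along general convex surfaces does not preserve contact elements, and we disprove Li's conjecture on weak symplectic cobordisms.
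\end{abstract}

\tableofcontents

\section{Introduction}

A contact structure $\xi$ on a closed oriented $3$-manifold $Y$ determines a class
$$\phi_\xi\in\widecheck{HM}_\bullet(-Y;\Gamma_{-\eta})$$
for every $1$-cycle $\eta$, by work of Kronheimer and Mrowka \cite{KM97} and of Kronheimer, Mrowka, Ozsv\'ath, and Szab\'o \cite{KMOS}. This contact element is preserved by exact symplectic cobordisms (Hutchings and Taubes \cite{HT}) and by strong ones (Echeverria \cite{Ec}).

Floer excision provides cobordisms of a different kind. Cutting $Y$ along two diffeomorphic surfaces and re-gluing crosswise gives a manifold $\wt Y$, and Kronheimer and Mrowka \cite{KM10} associate to this operation a cobordism map $F$. Such maps underlie the invariance and naturality of sutured monopole Floer homology \cite{KM10,BS15}, and they now have Heegaard Floer counterparts \cite{LY,Ba}. If the two surfaces have contactomorphic neighborhoods, then $\wt Y$ inherits a contact structure $\wt\xi$. For pre-Lagrangian tori this is the splicing of Niederkr\"uger and Wendl \cite{NW}. The symplectic form they put on the cobordism is only weakly compatible with the boundary, so the naturality theorems above do not compute $F(\phi_\xi)$.

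\subsection{Contact elements and Floer excisions}

The only earlier computation of $F(\phi_\xi)$ that we know of, apart from the comparison of closures of large genus in \cite{BS16}, is due to Li \cite[Theorems 1.1 and 3.1]{Li}. There $Y$ is the disjoint union of contact closures of two sutured manifolds, the tori come from curves in the auxiliary surfaces, and these surfaces have large genus.

Our main theorem applies to closed contact manifolds in general and to surfaces of every genus. The precise setting is Definition \ref{def_excision}, whose hypotheses are the usual ones for defining $F$. A basic slice is the layer swept out by one bypass of a specified type; see Definition \ref{def_slice}. The coefficient ring $\cR$ is the Novikov ring over $\Z$ or over $\Z_2$, and $\doteq$ denotes equality up to a unit of $\cR$.

\begin{thm}\label{thm_main}
Suppose $(\wt Y,\wt\xi)$ is obtained from a closed contact $3$-manifold $(Y,\xi)$ by a contact excision along $\Sigma_1$ and $\Sigma_2$. Suppose that one of the following holds.

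(1) $\Sigma_1$ and $\Sigma_2$ are pre-Lagrangian tori.

(2) The identified neighborhoods of $\Sigma_1$ and $\Sigma_2$ are basic slices, of any genus $g\geq1$.

\noindent Then
$$F(\phi_\xi)\doteq\phi_{\wt\xi}.$$
\end{thm}

\begin{cor}\label{cor_main}
In Theorem \ref{thm_main}, $\phi_{\wt\xi}\neq0$ if and only if $\phi_\xi\neq0$, and in that case $\wt\xi$ is tight. If $g\geq2$, then $F(\phi_\xi)=\pm\phi_{\wt\xi}$ with ordinary integer coefficients.
\end{cor}

We follow Baldwin and Sivek \cite{BS16} and Li \cite{Li} in commuting $F$ past Legendrian surgeries until the relevant Floer group has rank one. Their surgeries end at a product $R\times S^1$, which relies on the special form of a closure. The new ingredient here is a model that is always available. We show that Legendrian surgeries outside the two slices turn $Y$ and $\wt Y$, simultaneously, into Stein fillable surface bundles whose contact structures are extremal on the fibers.

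\subsection{Sutured manifolds}

Let $(M,\gamma)$ be a balanced sutured manifold with a compatible contact structure. Suppose $\partial M=\partial_1\sqcup\partial_2$, where each part is non-empty and balanced, and suppose that either $M$ is connected or $M=M_1\sqcup M_2$ with $\partial M_j=\partial_j$. Let $T_j$ be a connected auxiliary surface for $\partial_j$. Cut $T_1$ and $T_2$ along non-separating curves and re-glue them into a connected surface $T$. The closure $(Y,R_1\cup R_2)$ built from $T_1\sqcup T_2$ and the closure $(\wt Y,R)$ built from $T$ are related by an excision along tori.

\begin{thm}\label{thm_sutured}
(1) Suppose $g(R_1),g(R_2)\geq2$. There are reduced arc configurations on $T_1$, $T_2$ and $T$, giving contact closures $(Y,\bar\xi_{12})$ and $(\wt Y,\bar\xi)$, such that $F(\phi_{\bar\xi_{12}})\doteq\phi_{\bar\xi}$.

(2) The canonical isomorphisms of \cite{BS15} identify, up to units, the contact elements of any two contact closures of a sutured contact manifold, whatever their genera.
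\end{thm}

For connected $M$, part (1) proves \cite[Conjecture 1.3]{Li}. For disconnected $M$, it is Li's theorem without the assumption of large genus. Part (2) was known when the two genera are equal or are both sufficiently large \cite[Theorems 1.1 and 1.2]{BS16}.

\subsection{Two counterexamples}

The bypass cannot be dropped from Theorem \ref{thm_main}.

\begin{prop}\label{prop_convex}
For every $g\geq1$, there is a contact excision along convex surfaces of genus $g$, each having a non-separating annulus as its negative region, for which $\phi_\xi=0$ and $\phi_{\wt\xi}\neq0$.
\end{prop}

A symplectic cobordism $(W,\omega)$ from $(Y_1,\xi_1)$ to $(Y_2,\xi_2)$ is {\it weak} if $\omega$ is positive on $\xi_1$ and $\xi_2$. As a route to the connected case, Li conjectured that the map induced by $(W,\mathfrak s_\omega)$, with local coefficients dual to $\omega$, sends $\phi_{\xi_2}$ to a unit multiple of $\phi_{\xi_1}$ \cite[Conjecture 1.4]{Li}. This is false.

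\begin{thm}\label{thm_weak}
There are contact structures $\xi_1,\xi_2$ on a circle bundle $Y$ over the surface of genus two, and an exact symplectic form making $[0,1]\times Y$ a weak cobordism between them, such that $\phi_{\xi_1}$ is not a unit multiple of $\phi_{\xi_2}$ in $\widecheck{HM}_\bullet(-Y;\cR)$.
\end{thm}

\section{Preliminaries}

Contact structures are positive and cooriented. We use convex surface theory as in Honda \cite{Ho}, and we adjust characteristic foliations of convex surfaces by Giroux flexibility without further comment. We do not distinguish between Stein and Weinstein cobordisms.

\subsection{Floer excisions}

When the cycle $\eta$ is understood, write
$$\cH(Y)=\widecheck{HM}_\bullet(-Y;\Gamma_{-\eta}).$$
Let $Q\subset Y$ be a closed oriented surface without spherical components. Write $\cH(Y|Q)$ for the summand given by the spin${}^c$ structures with $c_1(\mathfrak s)[Q']=\chi(Q')$ for every component $Q'$ of $Q$. For disconnected $Y$ one takes the homology of the tensor product complex, assuming that each component of $Y$ contains a component of $Q$ of genus at least two \cite[Section 2.5]{KM10}. The contact element is then the tensor product of those of the components.

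\begin{defn}\label{def_excision}
Let $(Y,\xi)$ be a closed contact $3$-manifold with an integral $1$-cycle $\eta$, and let $\Sigma$ be a closed connected oriented surface of genus $g\geq1$. Let $N_1,N_2\subset Y$ be disjoint copies of $\Sigma\times[0,1]$ such that the resulting identification $h:N_1\to N_2$ preserves the cooriented contact structures. Put
$$\Sigma_j=\Sigma\times\{1/2\}\subset N_j,\qquad E=Y\setminus{\rm int}(N_1\cup N_2).$$
We require the following.

(1) Either (a) $E$ is connected, or (b) $Y$ has two components $Y_1,Y_2$, and $\Sigma_j$ is non-separating in $Y_j$.

(2) If $g=1$, then $\eta$ meets each $N_j$ in one vertical arc, and $h$ matches these oriented arcs. If $g\geq2$, then $\eta\subset E$.

(3) In case (b), each $Y_j$ contains a connected surface $Q_j$ of genus at least two with $c_1(\xi)[Q_j]=\chi(Q_j)$. If $g\geq2$, then $Q_j=\Sigma_j$. If $g=1$, then $h$ matches the oriented curves $Q_j\cap\Sigma_j$, and cutting and re-gluing $Q=Q_1\cup Q_2$ along them gives a surface $\wt Q$ without spheres.

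The {\it contact excision} cuts $Y$ along $\Sigma_1\cup\Sigma_2$ and glues the lower half of each $N_j$ to the upper half of the other. We denote the result by $(\wt Y,\wt\xi,\wt\eta)$. It is again the union of $E$ and two copies of $N_1$, with middle levels $\wt\Sigma_1,\wt\Sigma_2$.
\end{defn}

Let $Y'$ be the cut-open manifold. The excision cobordism $W$ from $Y$ to $\wt Y$ is the union of $Y'\times[0,1]$ and the product of $\Sigma$ with an octagon, glued over four alternate sides of the octagon. The same construction applied to $\eta$ gives a $2$-chain in $W$. In case (a), summing over spin${}^c$ structures on $W$ gives the map
$$F:\cH(Y)\to\cH(\wt Y).$$
In case (b), we get $F:\cH(Y|Q)\to\cH(\wt Y|\wt Q)$, where $\wt Q=\wt\Sigma_1\cup\wt\Sigma_2$ if $g\geq2$.

\begin{thm}[Kronheimer and Mrowka {\cite[Section 3 and Lemma 4.7]{KM10}}]\label{thm_KM}
(1) If $g\geq2$, then $W$ induces an isomorphism $\cH(Y|\Sigma_1\cup\Sigma_2)\to\cH(\wt Y|\wt\Sigma_1\cup\wt\Sigma_2)$.

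(2) Let $g=1$. Suppose a surface $Q$ has a component of genus at least two in each component of $Y$, that $h$ matches the oriented (possibly empty) curves $Q\cap\Sigma_j$, and that neither $Q$ nor the re-glued surface $\wt Q$ contains a sphere. Then $W$ induces an isomorphism $\cH(Y|Q)\to\cH(\wt Y|\wt Q)$.

(3) If $X$ fibers over $S^1$ with connected fiber $S$ of genus at least two, and $\eta\cdot S=0$, then $\cH(X|S)\cong\cR$.
\end{thm}

In (3), the cycle $\eta$ is homologous to one in $S$, which is the case treated in \cite{KM10}. For characteristic two, see also Sivek \cite{Si}.

\subsection{Contact elements}

The contact element depends only on the isotopy class of $\xi$ and vanishes if $\xi$ is overtwisted. We use its naturality in the form given in \cite[Section 2]{BS16}.

\begin{thm}[Hutchings and Taubes \cite{HT}, Baldwin and Sivek \cite{BS16}]\label{thm_nat}
Let $V$ be a Stein cobordism from $(Y_-,\xi_-)$ to $(Y_+,\xi_+)$, both connected, and let $\nu\subset V$ be a $2$-chain with boundary $\eta_+-\eta_-$. Then the induced map $\cH(Y_+)\to\cH(Y_-)$ sends $\phi_{\xi_+}$ to a unit multiple of $\phi_{\xi_-}$.
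\end{thm}

Call an element of an $\cR$-module {\it primitive} if some linear map to $\cR$ sends it to a unit. A primitive element of a free module of rank one is a generator.

\begin{lem}\label{lem_primitive}
If each component of $(X,\xi)$ has a Stein filling $Z$ with $H_1(Z;\Z)=0$, then $\phi_\xi$ is primitive for every $\eta$.
\end{lem}

\begin{proof}
Suppose $X$ is connected. Then $\eta$ bounds a $2$-chain in $Z$. Remove a standard ball disjoint from this chain, and apply Theorem \ref{thm_nat}. The class $\phi_\xi$ maps to a unit multiple of the contact element of the standard $S^3$, which is primitive. The disconnected case follows because the K\"unneth sequence over the principal ideal domain $\cR$ splits.
\end{proof}

\subsection{Basic slices and contact handles}\label{subsec_slices}

\begin{defn}\label{def_slice}
Let $\Sigma$ be a closed convex surface of genus $g\geq1$ whose negative region is a non-separating annulus $A_0$. A bypass attaching arc $a\subset\Sigma$ is {\it essential} if each of its two halves joins the two different dividing curves. A {\it basic slice} of genus $g$ is the contact manifold $N\cong\Sigma\times[0,1]$ obtained by attaching a bypass, along an essential arc, to the top of an invariant neighborhood of $\Sigma$.
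\end{defn}

For $g=1$ these are the basic slices of Honda \cite[Section 4.3]{Ho}. In higher genus they were studied by Honda, Kazez, and Mati\'c \cite{HKM03}.

Any two essential arcs differ by an orientation preserving diffeomorphism of $(\Sigma,A_0)$. So there is one basic slice of each genus, up to contactomorphism and flexibility. A regular neighborhood $U$ of $A_0\cup a$ is a punctured torus. The contact structure on $U\times[0,1]$ is independent of $g$, and elsewhere it is invariant and positively transverse to the vertical direction. Two facts therefore carry over from genus one. First, the negative region of $\Sigma\times\{1\}$ is an annulus $A_1$, and the cores $\gamma_0$ of $A_0$ and $\gamma_1$ of $A_1$ meet once in $\Sigma$. Second, a bypass attached from below along an essential arc also sweeps out a basic slice, because its dual arc is essential.

Let $P$ be a compact connected surface with a Liouville form $\beta$. The {\it product handlebody} $H(P)$ is $(P\times[-1,1],\ker(dt+\beta))$ with its corners rounded. Its dividing set is $\partial P\times\{0\}$. We need three standard facts. For the first two see \cite[Section 1]{HKM09}, and for the third see \cite[Section 5]{Et}.

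\begin{itemize}
\item[(H1)] A compact connected contact manifold with non-empty convex boundary can be written as $C\cup H(P)$, where $C$ is a collar of the boundary with contact $1$-handles attached.
\item[(H2)] One may stabilize such a decomposition by adding to $C$ a contact $1$-handle with feet at any two prescribed points of $\partial P$. The handle is a neighborhood of a Legendrian realization of an arc in $P$, and its complement in $H(P)$ is again a product handlebody. In particular, we can make $\partial P$ connected and $g(P)\geq2$.
\item[(H3)] Contact $(-1)$-surgery (Legendrian surgery) on a Legendrian realization of a non-separating curve in a level of $H(P)$ gives $H(P)$ again. It changes the gluing along $P\times\{1\}$ by a right-handed Dehn twist about the curve. Contact $(+1)$-surgery gives the left-handed twist.
\end{itemize}

\section{Contact elements and excisions}

In this section we prove Theorem \ref{thm_main}. A {\it modification} of $Y$ is the result $X$ of a finite sequence of Legendrian surgeries away from $N_1\cup N_2$. We equip $X$ with the cycle $\eta$ plus any integral combination of the belt circles of the surgeries. The same surgeries on $\wt Y$ give a manifold $\wt X$, which is the excision of $X$. We write $\phi_X$ and $\phi_{\wt X}$ for the contact elements and $F_X$ for the excision map.

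\begin{thm}\label{thm_slices}
If $N_1$ and $N_2$ in Definition \ref{def_excision} are basic slices, then $F(\phi_\xi)\doteq\phi_{\wt\xi}$.
\end{thm}

The proof combines three lemmas.

\begin{lem}\label{lem_fill}
There is a modification $X$ of $Y$ such that each component of $X$ and of $\wt X$ has a Stein filling with $H_1=0$. Every further modification has the same property.
\end{lem}

\begin{lem}\label{lem_fiber}
Every modification of $Y$ has a further modification $(X,\xi_X)$ with a fibration $f:X\to\R/\Z$ satisfying $f\circ h=f$ on $N_1$, such that the following holds in each component of $X$.

(1) There is a connected surface $R$ of genus at least two, disjoint from $N_1\cup N_2$, with $c_1(\xi_X)[R]=\chi(R)$.

(2) The fiber $S$ is connected, has genus at least two, and satisfies $c_1(\xi_X)[S]=\chi(S)$.

(3) Some belt circle $b$ has $b\cdot S=\pm1$.
\end{lem}

\begin{lem}\label{lem_reduce}
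Let $X$ be as in Lemma \ref{lem_fiber}. If $F_X(\phi_X)\doteq\phi_{\wt X}$, then $F(\phi_\xi)\doteq\phi_{\wt\xi}$.
\end{lem}

When $g=1$ and $X$ is disconnected, the surfaces $R$ play the role of the $Q_j$ in the definition of $F_X$.

\begin{proof}[Proof of Theorem \ref{thm_slices}]
Apply Lemma \ref{lem_fill} and then Lemma \ref{lem_fiber}. Add multiples of the circles $b$ to $\eta$ so that $\eta\cdot S=0$ in each component of $X$. By Lemma \ref{lem_primitive}, both $\phi_X$ and $\phi_{\wt X}$ are primitive.

Now let $S$ denote a whole fiber of $f$, transverse to $\Sigma_1\cup\Sigma_2$. Since $f\circ h=f$, the map $f$ induces a fibration of $\wt X$. Its fiber $\wt S$ is obtained by cutting and re-gluing $S$ along circles, so $\chi(\wt S)=\chi(S)<0$. It is connected because $b\cdot\wt S=\pm1$, and we have $\wt\eta\cdot\wt S=0$. Theorem \ref{thm_KM}(3) gives
$$\cH(\wt X|\wt S)\cong\cR.$$

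Both the map $f$ and the plane bundle $\xi_X$ extend over the excision cobordism, since $h$ preserves them. Hence $S$ and $\wt S$ are homologous in it, and
$$c_1(\xi_{\wt X})[\wt S]=c_1(\xi_X)[S]=\chi(\wt S).$$
The same equality holds for every spin${}^c$ structure on the cobordism that extends the one of $\xi_X$. Thus $\phi_{\wt X}$ and $F_X(\phi_X)$ both lie in $\cH(\wt X|\wt S)$.

The class $\phi_X$ lies in $\cH(X|R)$, and for $g\geq2$ it also lies in $\cH(X|\Sigma_1\cup\Sigma_2)$. By Theorem \ref{thm_KM}, $F_X$ maps the first of these groups (if $g=1$) or the second (if $g\geq2$) isomorphically onto a direct summand of $\cH(\wt X)$. So $F_X(\phi_X)$ is primitive. Therefore $F_X(\phi_X)$ and $\phi_{\wt X}$ both generate $\cH(\wt X|\wt S)$, and Lemma \ref{lem_reduce} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} and Corollary \ref{cor_main}]
Case (2) is Theorem \ref{thm_slices}. A pre-Lagrangian torus has arbitrarily small neighborhoods of the form $(T^2\times J,\ker(dy+z\,dx))$, where $J$ is an open interval. Choose two Farey neighbors in $J$, and perturb the corresponding tori to be convex with two dividing curves each. The region between them is a basic slice \cite[Section 4.3]{Ho}. Moving $\Sigma_1$ into this slice, and $\Sigma_2$ into its image under $h$, changes neither $(\wt Y,\wt\xi)$ nor $W$. This proves case (1).

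For the corollary, in case (a) apply the theorem also to the reverse excision from $\wt Y$ to $Y$. In case (b), use that $F$ is an isomorphism. For the last assertion take $\eta=\emptyset$, so that the Floer groups are the integral ones tensored with $\cR$. A unit of $\cR$ has leading coefficient $\pm1$, and comparing leading terms gives $F(\phi_\xi)=\pm\phi_{\wt\xi}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_reduce}]
Let $V$ and $\wt V$ be the traces of the surgeries on $Y$ and $\wt Y$. Equip them with the product $2$-chains plus the appropriate multiples of the cocores. They induce maps $G$ and $\wt G$, and Theorem \ref{thm_nat}, applied to each component, gives
$$G(\phi_X)\doteq\phi_\xi,\qquad\wt G(\phi_{\wt X})\doteq\phi_{\wt\xi}.$$
The two composite cobordisms from $X$ to $\wt Y$, one through $Y$ and one through $\wt X$, are diffeomorphic, compatibly with the $2$-chains. Indeed, each is the trace of the surgeries on the cut-open manifold, glued to the product of $\Sigma$ with an octagon. The composition law gives $F\circ G=\pm\wt G\circ F_X$.

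In case (b), we compose $G$ and $\wt G$ with the projections to $\cH(Y|Q)$ and $\cH(\wt Y|\wt Q)$, which fix the contact elements. The surfaces $Q$ and $\wt Q$ are homologous in the composite. By the adjunction inequality, both sides are then the sum over the spin${}^c$ structures with $c_1[Q]=\chi(Q)$, so the identity still holds. Hence, in either case,
$$F(\phi_\xi)\doteq FG(\phi_X)\doteq\wt GF_X(\phi_X)\doteq\wt G(\phi_{\wt X})\doteq\phi_{\wt\xi}.$$
\end{proof}

\subsection{Making both manifolds fillable}

We first embed basic slices in one fillable manifold.

\begin{lem}\label{lem_model}
For each $g\geq1$, there is a closed connected contact manifold $Y_*$ which has a Stein filling with $H_1=0$ and contains a non-separating convex surface $\Sigma$ of genus $g$ as in Definition \ref{def_slice}, with a bypass along an essential arc on each side.
\end{lem}

\begin{proof}
Consider $T^3=\R^3/\Z^3$ with the contact form $\cos(2\pi z)\,dx-\sin(2\pi z)\,dy$. It bounds the disk cotangent bundle of $T^2$. This filling is obtained from $\natural^2(S^1\times B^3)$ by attaching one Weinstein $2$-handle along a Legendrian knot $L$, and the belt circle is a Legendrian fiber $K=\{p\}\times S^1$. So the exteriors of $K$ and $L$ coincide. If $\mu$ and $\lambda$ are the meridian and contact longitude of $L$, then the meridian of $K$ is $\lambda-\mu$.

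Perturb $\{z=0\}$ to a convex torus with two dividing curves parallel to the $y$-axis. Choose $p$ so that $K$ crosses a dividing curve, and make $K$ vertical in an invariant neighborhood of the torus by a small Legendrian isotopy. A standard neighborhood of $K$ then meets the torus in a meridian disk containing one dividing arc. Let $T_0$ be the complementary punctured torus.

Next, take an open book for the standard $S^3$ with connected binding and pages of genus $g-1$. Two pages form a convex surface divided by the binding. Take a curve in one page parallel to the binding, push a finger of it across the binding, and Legendrian realize it. We obtain a knot $L'$ with $tb(L')=-1$, bounding a convex surface $P'$ of genus $g-1$ whose dividing set is one boundary-parallel arc. In terms of the meridian and contact longitude of $L'$, the slope of $\partial P'$ is $\lambda'+\mu'$.

Form the Liouville connect sum along ribbons of $L$ and $L'$. This glues the two exteriors by $\lambda\mapsto\lambda'$ and $\mu\mapsto-\mu'$. By Avdek \cite[Theorem 1.8]{Av}, the result bounds the Stein domain obtained from $\natural^2(S^1\times B^3)\sqcup B^4$ by attaching a $1$-handle between the two components and then a $2$-handle. The first homology of this domain is generated by two circles in $\{z=1/2\}$. Legendrian surgery on Legendrian approximations of these circles kills it. Let $Y_*$ be the new boundary.

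The gluing sends $\lambda-\mu$ to $\lambda'+\mu'$. Hence $T_0$ and $P'$ join along a Legendrian ruling curve to form a convex surface $\Sigma$ of genus $g$. It is non-separating, since a circle in the $z$-direction meets it once. Its dividing set is that of the torus, with $g-1$ handles added on one side. Orient $\Sigma$ so that the negative region is an annulus.

Let $\delta\subset T^2$ be a straight closed curve of direction $(2,1)$ that avoids $p$. Let $z_+\in(0,1/4)$ satisfy $\tan(2\pi z_+)=2$, and put $z_-=z_+-1/2$. The vertical annuli over $\delta$ between $\Sigma$ and the levels $z_\pm$ survive in $Y_*$. Their boundary curves $\delta\times\{z_\pm\}$ are Legendrian with twisting $0$. Their common boundary on $\Sigma$ crosses the two dividing curves alternately, four times in all, so its Legendrian realization has twisting $-2$. Since $Y_*$ is tight, the imbalance principle \cite[Proposition 3.17]{Ho} gives a bypass in each annulus. The attaching arcs are essential because the crossings alternate.
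\end{proof}

The next lemma is a relative version of the surgery theorem of Ding and Geiges \cite{DG}.

\begin{lem}\label{lem_common}
Let $E$ and $E'$ be compact connected contact manifolds whose non-empty convex boundaries are identified, together with the germs of the contact structures. Then $E$ and $E'$ become contactomorphic relative to the boundary after Legendrian surgeries in their interiors.
\end{lem}

\begin{proof}
Write $E=C\cup H(P)$ and $E'=C'\cup H(P')$ by (H1). Slide the feet of all the $1$-handles onto the dividing set of the collar, so that the feet for $C$ are disjoint from those for $C'$. A contact $1$-handle attachment is determined by its feet. So, by (H2), we can add the handles of $C'$ to $C$ and those of $C$ to $C'$, and then $C=C'$. Stabilize both sides further until the dividing set is connected and $g(P)\geq2$.

Now $E$ and $E'$ are obtained by gluing $H(P)$ to the same convex surface. We may identify the two gluings along $P\times\{-1\}$. Along $P\times\{1\}$ they differ by a mapping class of $P$, which is a product of Dehn twists, of both signs, about non-separating curves. By (H3), $E'$ is obtained from $E$ by contact $(-1)$-surgery on a link $L_-$ and contact $(+1)$-surgery on a link $L_+$. Legendrian surgery on a push-off of $L_+$ cancels the $(+1)$-surgeries \cite{DG}. It therefore turns $E'$ into the result of Legendrian surgery on $L_-\subset E$.
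\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_fill}]
The manifold $Y_*$ contains two disjoint basic slices, one on each side of $\Sigma$. This gives three configurations of two slices:
\begin{itemize}
\item $Y_*\sharp Y_*$, with one slice in each summand;
\item $Y_*\sqcup Y_*$, with one slice in each component;
\item $Y_*$, with both slices.
\end{itemize}
Each component of each of these manifolds has a Stein filling with $H_1=0$. In the first, the complement of the slices is connected, as it is in $Y$ and $\wt Y$ in case (a). In the second, each complementary component joins the top and bottom of one slice, as in $Y$ in case (b). In the third, each of the two complementary components joins the top of one slice to the bottom of the other, as in $\wt Y$ in case (b).

Apply Lemma \ref{lem_common} to each component of $E\subset Y$ and the corresponding component in the appropriate configuration. We get a modification $X_1$ of $Y$ that is also obtained from this configuration by Legendrian surgeries. Attaching Weinstein $2$-handles to a filling preserves the condition $H_1=0$. So $X_1$ and all its modifications have the required fillings. Now repeat the argument with $\wt X_1$ in place of $Y$. The new surgeries again avoid the slices, so they define a modification $X$ of $X_1$, and both $X$ and $\wt X$ are as required.
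\end{proof}

\subsection{Making both manifolds fibered}

A nowhere zero vector field on a sutured manifold is {\it adapted} if it points outward along $R_+$, inward along $R_-$, and, along the suture, is tangent to the boundary and points from $R_-$ to $R_+$. For a compatible contact structure $\xi$, the adapted fields positively transverse to $\xi$ form a non-empty convex set. An adapted field {\it represents} $\xi$ if, outside finitely many interior balls, it is homotopic through adapted fields to one of these.

\begin{lem}\label{lem_field}
On a basic slice $(N,\xi)$ there are an adapted field $v$ representing $\xi$ and a map $f:N\to\R/\Z$ such that $df(v)>0$ and $f$ has degree $\pm1$ on each of $\gamma_0$ and $\gamma_1$.
\end{lem}

\begin{proof}
Let $z$ be the interval coordinate. An adapted field has $dz<0$ on the interior of $A_0\cup A_1$ and $dz>0$ on the complement of $A_0\cup A_1$ in $\partial N$. Choose orientations of $\gamma_0,\gamma_1$ and corresponding angular coordinates $\theta_i$ near $A_i$, independent of $z$. Call an adapted field $w$ {\it turning} if $d\theta_i(w)>0$ on $A_i$ for $i=0,1$.

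For a generic turning field, the set $Z(w)$ on which $w$ is a negative multiple of $\partial_z$ is an oriented link in the interior of $N$. The boundary values of turning fields form a convex set. By the Pontryagin--Thom construction, the primary obstruction to a homotopy between turning fields $w$ and $w'$ is $[Z(w)]-[Z(w')]\in H_1(N)$. So they are homotopic outside balls exactly when these classes agree.

\medskip
{\bf Step 1.} {\it For suitable orientations of $\gamma_0$ and $\gamma_1$, the turning fields that represent $\xi$ have $[Z(w)]=0$.}

Suppose first that $g=1$. The assertion is unaffected by deforming the product structure or the angular coordinates, so we may use the standard model \cite[Section 4.3]{Ho}. In it, $\xi$ is the kernel of $\alpha=dy+z\,dx$ on $T^2\times\R$, and $N$ lies between the graphs
$$z=i+\epsilon\sin(2\pi s_i),\qquad s_i=y+ix,\qquad i=0,1.$$
The dividing curves are $s_i=1/4$ and $s_i=3/4$. They have direction $e_i=\partial_x-i\partial_y$, and on the $i$-th graph
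$$\alpha(e_i)=\epsilon\sin(2\pi s_i),\qquad\alpha(\partial_y)=1,\qquad\alpha(\partial_z)=0.$$

On $A_i$ we take $w=\pm e_i+k\partial_y+m\partial_z$, for functions $k$ and $m$. To be adapted, $w$ needs $k<0$ on one boundary circle of $A_i$ and $k>0$ on the other. Choose the sign so that $\alpha(\pm e_i)>0$ on the first circle. Then $k$ can be chosen with $\alpha(w)>0$ throughout $A_i$, and $m$ can be chosen to give the required normal component. Extend $w$ to an adapted field on $N$ with $\alpha(w)>0$. It is turning for $\theta_i=\pm x$, and $Z(w)=\emptyset$ because $\alpha(\partial_z)=0$.

For general $g$, let $U$ be the punctured torus of Subsection \ref{subsec_slices}, and keep the orientations just found. Represent $\xi$ by a turning field $w$ that equals $\partial_z$ outside $U\times[0,1]$ and is independent of $g$ inside. Then $Z(w)\subset U\times[0,1]$. Since $H_1(U)\to H_1(T^2)$ is an isomorphism, the case $g=1$ shows that $Z(w)$ is null-homologous in $U\times[0,1]$. This proves Step 1.

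\medskip
{\bf Step 2.} Take disjoint collar neighborhoods $C_i$ of $A_i$, with coordinates $(\theta_i,s,z)$. Choose a vector field $v_0$, possibly with interior zeros, that satisfies the boundary conditions for an adapted field, has $d\theta_i(v_0)=0$ on $C_i$, and equals $\partial_z$ outside smaller compact neighborhoods $K_i\subset C_i$ of $A_i$. Let $\rho_i\geq0$ be supported in $C_i$ and equal to $1$ on $K_i$. For a constant $c>0$, put
$$v=v_0+c\,(\rho_0\partial_{\theta_0}+\rho_1\partial_{\theta_1}).$$
This field is nowhere zero and turning, and $Z(v)=\emptyset$. By Step 1, it represents $\xi$.

The curves $\gamma_0,\gamma_1$ are part of a basis of $H_1(N;\Z)$. So there is a map $f_0:N\to\R/\Z$ equal to $\theta_i$ on $C_i$. Let $f=f_0+\kappa z$, with $\kappa$ so large that $\partial_zf>0$. Then
$$df(v)=df(v_0)+c(\rho_0+\rho_1).$$
This is positive outside $K_0\cup K_1$ for all $c>0$, and it is positive on $K_0\cup K_1$ for large $c$.
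\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_fiber}]
Choose $v$ and $f$ on $N_1$ by Lemma \ref{lem_field}, and transport them to $N_2$ by $h$. They will not be changed on the slices. We work in one component of the given manifold at a time, and we let $N$ be the union of the slices in it. The complement of $N$ is connected. By (H1) and (H2), the component has the form
$$N^+\cup H(P),$$
where $N^+$ is $N$ with contact $1$-handles attached, $B=\partial P$ is connected, and $g(P)\geq2$. Here $P\times\{\mp1\}$ is glued to $R_\pm(N^+)$. As a sutured manifold, $N^+=N\cup(D\times[-1,1])$, where $D$ is a collar of the suture of $N$ with bands attached. The field $\partial_t$ is positively transverse to the contact structure on $D\times[-1,1]$ and on $P\times[-1,1]$.

\medskip
{\bf Step 1.} {\it Matching two cohomology classes.} Extend $f$ continuously over the $1$-handles. Its restrictions to $R_\pm(N^+)$ define classes $u_\pm\in H^1(P;\Z)$. They are indivisible, because $\gamma_0\subset R_+(N^+)$ and $\gamma_1\subset R_-(N^+)$.

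First perform Legendrian surgery on a copy of $\gamma_0$ in a level close to $P\times\{-1\}$. The belt circle $b$ of this surgery is isotopic to $\gamma_0$. The group $Sp(2g(P),\Z)$ acts transitively on indivisible classes. By the chain relation, it is generated as a monoid by right-handed twists about non-separating curves. So, by (H3), further Legendrian surgeries in higher levels arrange that $u_+=u_-$. Call the resulting contact manifold $(Y^\circ,\xi^\circ)$.

\medskip
{\bf Step 2.} {\it Realizing the $P$-framed surgery on $B$ as a Legendrian surgery.} The knot $B$ is transverse and bounds the Liouville surface $P$, so its self-linking number is $-\chi(P)$. Thus a Legendrian approximation $L$ of $B$ satisfies
\begin{equation}\label{eq_tb}
tb(L)-rot(L)=-\chi(P),
\end{equation}
with both invariants computed using $P$.

The right-handed trefoil open book splits the standard $S^3$ into two product handlebodies. Take the connected sum of this splitting with ours at a point of $B$. This does not change $(Y^\circ,\xi^\circ)$. It adds two contact $1$-handles to $N^+$, a punctured torus to $P$, and a trefoil summand to $B$. Extend $f$ with degree zero over the new handles, so that $u_+=u_-$ still holds. Replace $L$ by its connected sum with the Legendrian trefoil having $tb=1$ and $rot=0$. Then $L$ is smoothly isotopic to the new $B$, away from $N$ and $b$. Also, $tb(L)$ has increased by $2$, and (\ref{eq_tb}) still holds.

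Repeat this until $tb(L)\geq1$. Then apply negative stabilizations, which preserve (\ref{eq_tb}), until $tb(L)=1$. Let $(X,\xi_X)$ be the result of Legendrian surgery on $L$. Smoothly, this is surgery on $B$ with the framing given by $P$. So $P$ caps off to a closed surface $R$. By Gompf's formula \cite[Proposition 2.3]{Go} and (\ref{eq_tb}),
$$c_1(\xi_X)[R]=rot(L)=1+\chi(P)=\chi(R).$$
This proves (1).

\medskip
{\bf Step 3.} {\it The fibration.} The exterior of $B$ in $Y^\circ$ is $N\cup(D\times[-1,1])\cup(P\times[-1,1])$. The surgery caps off both products, so
$$X=N\cup(\widehat D\times[-1,1])\cup(R\times[-1,1]),$$
where $\widehat D$ is $D$ with a disk attached along $B$. Extend $v$ by $\partial_t$ over the two products.

The curve $B$ bounds in $N^+$, so $f$ extends over $\widehat D\times[-1,1]$. After a homotopy relative to $N$, it is strictly increasing in $t$ there. Since $u_+=u_-$, it also extends over $R\times[-1,1]$. Adding $n(t+1)/2$ on this last piece, for a large integer $n$, makes it strictly increasing there too. After smoothing, $df(v)>0$ on all of $X$. Hence $f$ is a fibration, and its fiber $S$ satisfies
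$$e(v^\perp)[S]=\chi(S).$$
We have $b\cdot S=\gamma_0\cdot S=\pm1$. This proves (3) and shows that $S$ is connected. Since $v$ is positively transverse to $R$, we also have $e(v^\perp)[R]=\chi(R)<0$. Increasing $n$ by one adds $[R]$ to $[S]$, so $S$ has genus at least two when $n$ is large.

It remains to see that $c_1(\xi_X)$ and $e(v^\perp)$ agree on $H_2(X;\Z)$. The core of the last surgery torus meets $R$ once. So $H_2(X;\Z)$ is generated by $[R]$ and by classes of closed surfaces in the exterior of $B$. On $[R]$ both classes take the value $\chi(R)$. On a surface in the exterior, $c_1(\xi_X)$ takes the same value as $c_1(\xi^\circ)$. Finally, on the exterior and away from finitely many balls, $v$ is homotopic to a field positively transverse to $\xi^\circ$, by Lemma \ref{lem_field}. So $c_1(\xi^\circ)=e(v^\perp)$ there. We conclude that $c_1(\xi_X)[S]=\chi(S)$, which proves (2).
\end{proof}

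\section{Closures of sutured manifolds}

We recall the contact closures of \cite{BS16}. A reduced arc configuration on an auxiliary surface $T$ consists of one non-separating closed curve and disjoint arcs joining it to all the components of $\partial T$. It determines an invariant contact structure on $T\times[-1,1]$, whose negative region in each level is a neighborhood of the configuration. Gluing this piece to $M$ gives a manifold with two convex boundary components, each divided by two parallel curves. These are glued to each other to form the closure, in which they become the surface $R$. The cycle $\eta\subset R$ meets each dividing curve once.

We use the contact form
$$\alpha_0=\cos s\,dt+\sin s\,d\theta$$
on the product of an annulus, with coordinates $(s,\theta)$, and a circle with coordinate $t$. Each torus $\{s=s_0\}$ is pre-Lagrangian, and the negative region of the annulus is $\{\cos s<0\}$. To {\it insert a torsion layer} along $\{s=0\}$ means to cut along this torus and glue in the region $0\leq s\leq2\pi$. This changes neither the smooth manifold nor the homotopy class of the plane field.

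Let $Y_0=R_0\times S^1$, where $R_0$ has genus two. Let $\zeta$ be an $S^1$-invariant contact structure on $Y_0$ whose negative region is a non-separating annulus and which equals $\ker\alpha_0$ over an annulus $-\epsilon\leq s\leq\pi+\epsilon$. Let $\zeta'$ be obtained from $\zeta$ by inserting a torsion layer along $\{s=0\}$. Choose $\eta\subset R_0$ to cross the annulus, and each dividing curve, once. The weak fillings of \cite{NW} and the non-vanishing theorem of \cite{KMOS} show that each of $\phi_\zeta$ and $\phi_{\zeta'}$ generates $\cH(Y_0|R_0)\cong\cR$; see \cite[Lemmas 3.5--3.7]{Li}.

The following lemma has a Heegaard Floer counterpart due to Ghiggini and Honda \cite{GH}.

\begin{lem}\label{lem_torsion}
Let $(Y,R,\eta,\xi)$ be a contact closure. Suppose it contains a torus $\{s=0\}$ near which $\xi=\ker\alpha_0$, which meets $R$ in one $\theta$-circle and $\eta$ in one point. If $\xi'$ is obtained by inserting a torsion layer along this torus, then $\phi_{\xi'}\doteq\phi_\xi$.
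\end{lem}

\begin{proof}
Excise $Y\sqcup Y_0$ along the two tori $\{s=0\}$. Place the layer of $\xi'$ just below the torus in $Y$, and the layer of $\zeta'$ just above the torus in $Y_0$. These two sides are glued together by the excision. So $\xi'\sqcup\zeta$ and $\xi\sqcup\zeta'$ give isotopic contact structures on the excised manifold. Theorem \ref{thm_main} yields
$$F(\phi_{\xi'}\otimes\phi_\zeta)\doteq F(\phi_\xi\otimes\phi_{\zeta'}).$$
The map $F$ is injective by Theorem \ref{thm_KM}, and $\phi_\zeta$ and $\phi_{\zeta'}$ are generators of a free module of rank one. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sutured}]
(1) On each $T_j$, choose a reduced arc configuration whose arcs all lie on one side of its closed curve $c_j$. We arrange the following.
\begin{itemize}
\item Over an annulus $\pi-\epsilon\leq s\leq2\pi+\epsilon$ in $T_1$, the contact structure is $\ker\alpha_0$. The circle $s=\pi$ is a parallel copy of $c_1$ in the negative region, and the arcs are attached on the side $s<\pi$.
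\item Over an annulus $-\epsilon\leq s\leq\pi+\epsilon$ in $T_2$, the contact structure is $\ker\alpha_0$. The circle $s=\pi$ is a parallel copy of $c_2$ in the negative region, and the arcs are attached on the side $s>\pi$.
\end{itemize}
This amounts to realizing two parallel copies of $c_j$ as Legendrian divides. They are non-isolating, because $c_j$ is non-separating, so flexibility allows it. Choose the gluing maps of the closure to be the identity over these annuli, and let $\eta$ cross each annulus once. This defines $(Y,\bar\xi_{12})$.

Excise along the two pre-Lagrangian tori $\{s=\pi\}$. Each component of $\eta$ meets one torus once and misses the other. Hence we are in case (a) of Definition \ref{def_excision} if $M$ is connected. Otherwise we are in case (b), with $Q_j=R_j$. Theorem \ref{thm_main} gives $F(\phi_{\bar\xi_{12}})\doteq\phi_{\wt\xi}$.

The excision turns $T_1\sqcup T_2$ into $T$. Along one seam, the two sides that carry the arcs are joined, producing a neighborhood of a reduced arc configuration on $T$. Along the other seam, the two annuli join to form the region $-\epsilon\leq s\leq2\pi+\epsilon$. Deleting the layer $0\leq s\leq2\pi$ leaves a contact closure $\bar\xi$ for this reduced configuration. By Lemma \ref{lem_torsion}, $\phi_{\wt\xi}\doteq\phi_{\bar\xi}$.

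(2) The canonical isomorphisms are transitive up to units \cite{BS15}. They preserve the contact elements of closures of equal genus \cite[Theorem 1.1]{BS16}. So it is enough to compare one contact closure of each possible genus $k$ with one of genus $k+1$.

Take a closure $(Y_1,\bar\xi_1)$ of genus $k$ whose auxiliary surface is arranged like $T_1$ above. Run the argument of (1) with $(Y_0,\zeta)$ in place of the second closure. It produces a contact closure $(\wt Y,\bar\xi)$ of the same sutured contact manifold, of genus $k+1$, with
$$F(\phi_{\bar\xi_1}\otimes\phi_\zeta)\doteq\phi_{\bar\xi}.$$
By its definition in \cite[Section 5]{BS15}, the canonical isomorphism between these two closures is, up to a unit, $x\mapsto F(x\otimes\mathbf 1)$, where $\mathbf 1$ generates $\cH(Y_0|R_0)$. We may take $\mathbf 1=\phi_\zeta$, and the claim follows.
\end{proof}

\section{Counterexamples}

\subsection{Excision along convex surfaces}

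\begin{proof}[Proof of Proposition \ref{prop_convex}]
In $Y_*\sharp Y_*$, let $\Sigma_1$ and $\Sigma_2$ be the two copies of the surface from Lemma \ref{lem_model}. Choose an orientation preserving diffeomorphism $\Sigma_1\to\Sigma_2$ that preserves the negative regions and sends the arc of the lower bypass of $\Sigma_1$ to the arc of the upper bypass of $\Sigma_2$. By flexibility, it extends to a contactomorphism of invariant neighborhoods. Let $(Y,\xi)$ be the result of the corresponding excision.

In $Y$, two bypasses are attached along the same arc from opposite sides. They form an overtwisted disk, so $\phi_\xi=0$. The reverse excision turns $Y$ back into $\wt Y=Y_*\sharp Y_*$, whose contact element is non-zero by Lemma \ref{lem_primitive}.
\end{proof}

\subsection{Weak symplectic cobordisms}

Let $\pi:Y\to\Sigma$ be a fiberwise double cover of the unit cotangent bundle of the surface of genus two. The canonical contact structure lifts to a contact structure $\xi_0=\ker\alpha$ tangent to the fibers. Orient $Y$ by $\xi_0$. In the conventions of \cite{Ma}, its Euler number is $1$, which is less than $2g-2=2$. We use the following case of Massot's classification.

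\begin{lem}[Massot {\cite[Theorem D and its proof]{Ma}}]\label{lem_massot}
The manifold $Y$ carries two contact structures $\xi_+$ and $\xi_-$, transverse to the fibers, which are induced up to isotopy by Stein structures $J_+$ and $J_-$ on one $4$-manifold $Z$, with $c_1(J_+)\neq c_1(J_-)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm_weak}]
Take $\eta=\emptyset$. We first check that $\phi_{\xi_+}$ is not a multiple of $\phi_{\xi_-}$. This is the monopole version of a theorem of Plamenevskaya \cite{Pl}, and it suffices to work modulo $2$. By \cite[Theorems 1.1 and 1.2]{KM97}, the monopole invariant of an exact filling is $1$ on the canonical relative spin${}^c$ structure and $0$ on all the others. By \cite[Section 6]{KMOS}, the pairing of $\phi_{\xi_\pm}$ with the relative invariant of $(Z,\mathfrak s)$ is the sum of the monopole invariants of $(Z,\xi_\pm)$ over the relative structures lying over $\mathfrak s$. For $\mathfrak s=\mathfrak s_{J_+}$, this pairing is therefore $1$ on $\phi_{\xi_+}$ and $0$ on $\phi_{\xi_-}$.

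It follows that at least one of $\phi_{\xi_+}$ and $\phi_{\xi_-}$ is not a unit multiple of $\phi_{\xi_0}$. Call the corresponding contact structure $\xi_1$. Orient the fibers so that they are positively transverse to $\xi_1$. Let $\vartheta$ be a connection form positive on the fibers, and let $\sigma$ be an area form on $\Sigma$ with $\vartheta\wedge\pi^*\sigma>0$. For small $\epsilon>0$, put
$$\xi_2=\ker(\alpha+\epsilon\vartheta),\qquad\omega=\pi^*\sigma+\epsilon\,d(u\vartheta),$$
where $u$ is the first coordinate on $[0,1]\times Y$.

The contact structure $\xi_2$ is positively transverse to the fibers, and it is isotopic to $\xi_0$ by Gray's theorem. The form $\omega$ is symplectic, since
$$\omega^2=2\epsilon\,du\wedge\vartheta\wedge(\pi^*\sigma+\epsilon u\,d\vartheta)>0.$$
On each $\{u\}\times Y$ it restricts to a positive multiple of $\pi^*\sigma$, so it is positive on both $\xi_1$ and $\xi_2$. It is exact because the Euler number is non-zero. Thus $([0,1]\times Y,\omega)$ is a weak cobordism from $\xi_1$ to $\xi_2$, and $\phi_{\xi_1}$ is not a unit multiple of $\phi_{\xi_2}=\phi_{\xi_0}$.
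\end{proof}

Since $\omega$ is exact, the cycles dual to it may be taken to be empty. The product cobordism then induces the identity on the summand containing $\phi_{\xi_2}$. So Theorem \ref{thm_weak} contradicts \cite[Conjecture 1.4]{Li}.

\begin{thebibliography}{99}

\bibitem{Av} R. Avdek, Liouville hypersurfaces and connect sum cobordisms, {\it J. Symplectic Geom.} 19 (2021); arXiv:1204.3145.

\bibitem{Ba} N. Bagherifard, An excision theorem in Heegaard Floer theory, arXiv:2410.20307.

\bibitem{BS15} J. A. Baldwin and S. Sivek, Naturality in sutured monopole and instanton homology, {\it J. Differential Geom.} 100 (2015).

\bibitem{BS16} J. A. Baldwin and S. Sivek, A contact invariant in sutured monopole homology, {\it Forum Math. Sigma} 4 (2016); arXiv:1403.1930.

\bibitem{DG} F. Ding and H. Geiges, A Legendrian surgery presentation of contact 3-manifolds, {\it Math. Proc. Cambridge Philos. Soc.} 136 (2004).

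\bibitem{Ec} M. Echeverria, Naturality of the contact invariant in monopole Floer homology under strong symplectic cobordisms, {\it Algebr. Geom. Topol.} 20 (2020).

\bibitem{Et} J. B. Etnyre, Lectures on open book decompositions and contact structures, {\it Clay Math. Proc.} 5 (2006).

\bibitem{GH} P. Ghiggini and K. Honda, Giroux torsion and twisted coefficients, arXiv:0804.1568.

\bibitem{Go} R. E. Gompf, Handlebody construction of Stein surfaces, {\it Ann. of Math.} 148 (1998).

\bibitem{Ho} K. Honda, On the classification of tight contact structures I, {\it Geom. Topol.} 4 (2000).

\bibitem{HKM03} K. Honda, W. H. Kazez, and G. Mati\'c, Tight contact structures on hyperbolic three-manifolds, {\it J. Differential Geom.} 64 (2003).

\bibitem{HKM09} K. Honda, W. H. Kazez, and G. Mati\'c, The contact invariant in sutured Floer homology, {\it Invent. Math.} 176 (2009).

\bibitem{HT} M. Hutchings and C. H. Taubes, Proof of the Arnold chord conjecture in three dimensions, II, {\it Geom. Topol.} 17 (2013).

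\bibitem{KM97} P. B. Kronheimer and T. S. Mrowka, Monopoles and contact structures, {\it Invent. Math.} 130 (1997).

\bibitem{KM10} P. B. Kronheimer and T. S. Mrowka, Knots, sutures, and excision, {\it J. Differential Geom.} 84 (2010).

\bibitem{KMOS} P. B. Kronheimer, T. S. Mrowka, P. Ozsv\'ath, and Z. Szab\'o, Monopoles and lens space surgeries, {\it Ann. of Math.} 165 (2007).

\bibitem{Li} Z. Li, Contact structures, excisions, and sutured monopole Floer homology, arXiv:1811.11634.

\bibitem{LY} Z. Li and F. Ye, Instanton Floer homology, sutures, and Euler characteristics, arXiv:2101.05169.

\bibitem{Ma} P. Massot, Geodesible contact structures on 3-manifolds, {\it Geom. Topol.} 12 (2008); arXiv:0711.0377.

\bibitem{NW} K. Niederkr\"uger and C. Wendl, Weak symplectic fillings and holomorphic curves, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} 44 (2011).

\bibitem{Pl} O. Plamenevskaya, Contact structures with distinct Heegaard Floer invariants, {\it Math. Res. Lett.} 11 (2004).

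\bibitem{Si} S. Sivek, Monopole Floer homology and Legendrian knots, {\it Geom. Topol.} 16 (2012).

\end{thebibliography}
\end{document}
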